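\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\title[The rate of equidistribution of a cotangent sum]{The rate of equidistribution of a cotangent sum associated to the Estermann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maier and Rassias proved that the normalized cotangent sums $c_0(r/b)/b$, $A_0b\le r\le A_1b$, have a continuous limiting distribution as $b\to\infty$. We determine the rate of convergence. In $L^s(\mathbb R)$, $1\le s\le 2$, the empirical and the limiting distribution function differ by $O(b^{-1/2+\epsilon})$. For every range with $A_0+A_1\neq1$ this becomes false if $\epsilon$ is removed.

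In the supremum norm we obtain $O(b^{-1/3+\epsilon})$ for all ranges and $O(b^{-1/2+\epsilon})$ for the full range. We also show that the limiting distribution function is H\"older continuous of every exponent less than $1$.
\end{abstract}

\maketitle

\section{Introduction}
The cotangent sum studied here is essentially the value at the origin of the Estermann zeta function. Through Vasyunin's sum it also enters the Nyman--Beurling criterion for the Riemann Hypothesis (see \cite{BC}, \cite{MR}). For a large fixed denominator its values follow a limit law. In this paper we find how fast that law is approached.

\subsection{The cotangent sum and its distribution}
\begin{definition}
For $b\ge2$ and $(r,b)=1$, let
$$c_0\left(\frac rb\right)=-\sum_{m=1}^{b-1}\frac mb\cot\left(\frac{\pi mr}{b}\right).$$
Let $B(x)=1-2\{x\}$ for $x\notin\mathbb Z$ and $B(x)=0$ for $x\in\mathbb Z$. We set
$$g(x)=\sum_{l\ge1}\frac{B(lx)}{l},\qquad F(z)=\operatorname{meas}\{x\in[0,1]\::\:g(x)\le z\}.$$
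\end{definition}
The series converges at every rational number, almost everywhere, and in $L^2[0,1]$ (see \cite[Section 4]{MR}).

The main theorem of H. Maier and M. Th. Rassias \cite[Theorem 1.5]{MR} has two parts. The first is that $F$ is continuous. The second, in our normalization, is that for fixed $1/2<A_0<A_1<1$ the numbers $\frac\pi bc_0(r/b)$, $A_0b\le r\le A_1b$, are asymptotically distributed according to $F$. The same authors gave a shorter proof in \cite{MR2}.

S. Bettin \cite{Be} extended the result to the full range $1\le r<b$ and evaluated each moment with a power-saving error term. He also indicated how Weil's bound gives the error $O(b^{-1/2+\epsilon})$ for each normalized moment over a subrange. Bettin and S. Drappeau \cite{BD} proved limit laws without atoms for a large class of quantum modular forms. These papers give no rate of convergence for the distribution function and no modulus of continuity for $F$.

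\subsection{Main result}
\begin{definition}
For $0\le A_0<A_1\le1$, let $\mathcal R_b$ be the set of integers $r$ with $(r,b)=1$ and $A_0b\le r\le A_1b$. We set
$$F_b(z)=\frac1{\phi(b)}\left|\left\{r\in\mathcal R_b\::\:\frac\pi bc_0\left(\frac rb\right)\le z\right\}\right|,\qquad \Delta_b(z)=F_b(z)-\theta_bF(z),$$
where $\theta_b=|\mathcal R_b|/\phi(b)$.
\end{definition}
By M\"obius inversion, $\theta_b=A_1-A_0+O(\tau(b)/\phi(b))$, where $\tau$ is the divisor function. We write $\|\cdot\|_s$ for the $L^s$ norm.

\begin{theorem}\label{main}
Let $\epsilon>0$.

\noindent i) For $z\in\mathbb R$ and $0<h\le1$ we have $F(z+h)-F(z)\ll_\epsilon h^{1-\epsilon}$.

\noindent ii) The following estimates hold uniformly for $b\ge2$ and $0\le A_0<A_1\le1$.

(a) For $1\le s\le2$ we have
$$\|\Delta_b\|_s\ll_\epsilon b^{-1/2+\epsilon}.$$
For $s=1$ the factor $b^\epsilon$ may be replaced by $(\tau(b)\log b)^{O(1)}$.

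(b) We have $\sup_z|\Delta_b(z)|\ll_\epsilon b^{-1/3+\epsilon}$.

(c) If $A_0=0$ and $A_1=1$, then $\sup_z|\Delta_b(z)|\ll_\epsilon b^{-1/2+\epsilon}$.

\noindent iii) There is an absolute constant $c>0$ with the following property. If $A_0,A_1$ are fixed and $A_0+A_1\ne1$, then for infinitely many $b$ we have
$$\|\Delta_b\|_s\ge b^{-1/2}\exp\left(\frac{c\log b}{\log\log b}\right)\qquad\text{for all }1\le s\le\infty.$$
\end{theorem}
Part iii) applies to every range considered in \cite{MR}. Thus the exponent in (a) is optimal. For $s=1$ even the form of the additional factor in iii) is correct, up to the value of $c$. Integration by parts and H\"older's inequality give the following quantitative version of \cite[Theorem 1.5 ii)(c)]{MR}.

\begin{corollary}
If $f$ is locally absolutely continuous and $f'\in L^s(\mathbb R)$ for some $2\le s\le\infty$, then
$$\frac1{\phi(b)}\sum_{r\in\mathcal R_b}f\left(\frac1bc_0\left(\frac rb\right)\right)=\theta_b\int_0^1f\left(\frac{g(x)}\pi\right)dx+O_\epsilon\left(\|f'\|_s\,b^{-1/2+\epsilon}\right).$$
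\end{corollary}

\textit{Remark.} We have not found the exact exponent in the supremum norm. For $A_0+A_1\neq1$ the theorem places it between $1/3$ and $1/2$. We prove no lower bound for symmetric ranges, and we do not claim that (c) is optimal. The constants depending on $\epsilon$ are ineffective, except in the case $s=1$ of (a).

\subsection{Outline of the proof and further results}
We have $\frac\pi bc_0(r/b)=g(\bar r/b)$, where $r\bar r\equiv1\pmod b$. Hence we must count the points $\bar r/b$ in the set $\{g\le z\}$. Since $g$ is unbounded on every interval, this set is very irregular. Its complexity is controlled by the following result, which is the main step of the paper.

\begin{theorem}\label{level}
For $Q\ge1$ and $z\in\mathbb R$, the number of reduced fractions $p/q\in[0,1]$ with
$$q\le Q\qquad\text{and}\qquad\left|g\left(\frac pq\right)-z\right|\le\frac1Q$$
is $O_\epsilon(Q^{1+\epsilon})$, uniformly in $z$.
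\end{theorem}
Since $|g(p/q)|\le\log q$, the pigeonhole principle shows that the exponent $1$ is optimal.

In Section 2 we prove a transformation formula for $g$. It is closely related to the reciprocity formula of Bettin and J. B. Conrey \cite{BC} and to \cite[Proposition 1]{Be}. We give a direct proof.

In Section 3 we prove Theorem \ref{level}. A sequence of counterexamples would produce a stationary process of partial quotients with a large conditional entropy, and we show that no such process exists. The passage from large slices to stationary processes goes back to H. Furstenberg \cite{Fu}. Our entropy bound adapts the counting of pairs in R. Kaufman's projection theorem \cite{Ka}. Entropy and projections were combined in the study of fractal graphs by F. Ledrappier \cite{Le}.

In Section 4 we decompose $\{g\le z\}$ into dyadic intervals, as is customary in discrepancy theory. Weil's bound controls these intervals in mean square, and Theorem \ref{level} controls how many of them belong to one level $z$. In Section 5 we construct square denominators $b$ for which the relevant Kloosterman sums are large.

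We write $e(x)=e^{2\pi ix}$. The value of $\epsilon$ may change from line to line.

\section{Approximating $g$ near a rational number}
\begin{lemma}\label{finite}
For $b\ge2$ and $(a,b)=1$ we have
\begin{equation}\label{gc}
g\left(\frac ab\right)=\frac\pi b\sum_{0<l<b/2}\cot\left(\frac{\pi l}b\right)B\left(\frac{la}b\right)=\frac\pi b\,c_0\left(\frac{\bar a}b\right).
\end{equation}
In particular $|g(a/b)|\le\log b$.
\end{lemma}
\begin{proof}
The function $l\mapsto B(la/b)$ is odd and has period $b$. The first equality therefore follows from the partial fraction expansion of the cotangent. For the second, put $l\equiv m\bar a\pmod b$ in the definition of $c_0$ and use $\sum_{0<l<b}\cot(\pi l/b)=0$. The bound follows from $0<\cot x\le1/x$ on $(0,\pi/2)$.
\end{proof}
By the asymptotic formula for $c_0(1/a)$ from \cite{Ra} (see \cite[Theorem 1.6]{MR}), there is a constant $\kappa$ such that
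\begin{equation}\label{unit}
g(1/a)=\log a+\kappa+O(1/a)\qquad(a\in\mathbb N).
\end{equation}

\begin{lemma}\label{prim}
We have $\int_0^ug\ll u\log(4/u)$ for $0<u\le2$. The function $g$ is not essentially bounded on any interval.
\end{lemma}
\begin{proof}
Let $\psi(u)=\{u\}(1-\{u\})$. Then $g_1(u):=\int_0^ug=\sum_l\psi(lu)/l^2$, and the first claim follows from $0\le\psi(lu)\le\min(lu,1)$.

Since $\psi(u)+u^2$ is convex, the second difference of $\psi$ with step $t$ is at least $-2t^2$. At an integer it equals $2t-2t^2$, if $0<t\le1$. The terms with $l>1/h$ are estimated trivially, and for $x=p/q$ we get
$$g_1(x+h)+g_1(x-h)-2g_1(x)\ge2h\sum_{l\le1/h,\ q\mid l}\frac1l-O(h).$$
Thus $g_1$ is not Lipschitz continuous near any rational number.
\end{proof}

\begin{definition}
We set $G(u)=g(u)-u$. For rational $\xi\ge0$ and $1+w\xi>0$, let
\begin{equation}\label{Psi}
\Psi_\xi(w)=\frac{G(\xi)}{1+w\xi}+w\int_0^\xi\frac{G(u)}{(1+wu)^2}\,du.
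\end{equation}
\end{definition}

\begin{proposition}\label{trans}
Let $p,q,p',q'$ be integers with $q\ge1$ and $p'q-pq'=\sigma\in\{1,-1\}$. Let $\xi\ge0$ be rational with $q+q'\xi>0$. Then
$$G\left(\frac{p+p'\xi}{q+q'\xi}\right)=G\left(\frac pq\right)+\frac\sigma q\,\Psi_\xi\left(\frac{q'}q\right).$$
\end{proposition}
\begin{proof}
We may assume $\xi>0$. Let $I=[\alpha,\beta]$ have rational endpoints, and let $D$ be a linear function which is positive on $I$. For $t>0$ put $\varphi_n(u)=e^{-tnD(u)}/D(u)$ and
$$Z_t(I,D)=2\sum_{n\ge1}\frac1n\sideset{}{^*}\sum_{m/n\in I}\varphi_n\left(\frac mn\right)-\frac2t\int_I\frac{du}{D(u)^2}.$$
The inner sum is over integers $m$, and the endpoints of $I$ have weight $1/2$. The function $B(nu)$ has slope $-2n$ and jumps of size $2$ at the points $m/n$. Hence
$$2\sideset{}{^*}\sum_{m/n\in I}\varphi_n\left(\frac mn\right)=2n\int_I\varphi_n+\Big[\varphi_n(u)B(nu)\Big]_\alpha^\beta-\int_I\varphi_n'(u)B(nu)\,du.$$
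We divide by $n$, sum over $n$ and let $t\to0$. The first terms on the right give
$$\int_I\frac{2}{D(e^{tD}-1)}=\frac2t\int_I\frac1{D^2}-\int_I\frac1D+o(1).$$
By Abel's limit theorem the second terms give $[g/D]_\alpha^\beta+o(1)$. The functions $\varphi_n'$ and $\varphi_n''$ are bounded uniformly in $n$ and $t$, so the last integral is $O(1/n)$. By dominated convergence the third terms give $-\int_Ig\cdot(1/D)'+o(1)$. Altogether
\begin{equation}\label{Zlim}
\lim_{t\to0}Z_t(I,D)=\left[\frac GD\right]_\alpha^\beta-\int_IG\cdot\left(\frac1D\right)'.
\end{equation}
Now let $D(u)=q+q'u$, and let $I'$ be the interval with endpoints $p/q$ and $(p+p'\xi)/(q+q'\xi)$. Its length is $\int_0^\xi D^{-2}$. The map
$$(m,n)\mapsto(k,l)=(pn+p'm,\,qn+q'm)$$
is a bijection from the integer pairs with $n\ge1$, $m/n\in[0,\xi]$ onto those with $l\ge1$, $k/l\in I'$. Moreover $l=nD(m/n)$. Therefore $Z_t([0,\xi],D)=Z_t(I',1)$. We apply \eqref{Zlim} to both sides and use $G(0)=0$.
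\end{proof}

\begin{lemma}\label{local}
Let $x$ be rational with denominator at most $N$, where $N\ge2$. Let $p/q$ be reduced, and suppose that $\eta=x-p/q$ satisfies $0<|\eta|\le2/q^2$. Then
$$g(x)=g\left(\frac pq\right)+\frac{\sgn\eta}q\left(\log\frac1{q^2|\eta|}+\kappa\right)+O(q|\eta|\log N).$$
In particular $g(x)-g(p/q)\ll(\log N)/q$.
\end{lemma}
\begin{proof}
Choose $p',q'$ with $p'q-pq'=\sgn\eta$ and $-q<q'\le0$. Put
$$w=q'/q,\qquad y=q^2|\eta|,\qquad\xi=y/(1-wy).$$
Then $x=(p+p'\xi)/(q+q'\xi)$, $y/3\le\xi\le y$ and $1+w\xi\ge1/3$. The denominator of $\xi$ is at most $3N$. By Lemmas \ref{finite} and \ref{prim} and integration by parts in \eqref{Psi}, we have $\Psi_\xi(w)=g(\xi)+O(\xi\log N)$. Also $\log\xi=\log y+O(y)$. By Proposition \ref{trans} it thus suffices to show that
$$g(\xi)=\log(1/\xi)+\kappa+O(\xi\log N).$$
For $\xi>1/2$ this follows from Lemma \ref{finite}. Otherwise write $\xi=1/(a+\xi_1)$ with $a\in\mathbb N$ and $0\le\xi_1<1$. Proposition \ref{trans}, applied to the integers $1,a,0,1$, gives $g(\xi)=g(1/a)+O(a^{-1}\log N)$, and we conclude by \eqref{unit}. The last assertion follows since $y\ge1/N$.
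\end{proof}

\section{The fractions at which $g$ is close to a given value}
Let $\xi=[0;a_1,a_2,\dots]$ be a finite or infinite continued fraction with convergents $p_n/q_n$, where $p_0/q_0=0/1$. We recall that $q_{n+2}\ge2q_n$. Summing over the partial quotients which exist, we set
$$R_n(\xi)=\sum_{i\ge n}\frac{\log(2a_{i+1})}{q_i}.$$
By Proposition \ref{trans} and \eqref{unit},
\begin{equation}\label{step}
G\left(\frac{p_{i+1}}{q_{i+1}}\right)-G\left(\frac{p_i}{q_i}\right)=\frac{(-1)^i}{q_i}\Psi_{1/a_{i+1}}\left(\frac{q_{i-1}}{q_i}\right)\ll\frac{\log(2a_{i+1})}{q_i}.
\end{equation}
For irrational $\xi$ with $R_0(\xi)<\infty$, we define $\Psi_\xi$ by \eqref{Psi}, with $\lim_nG(p_n/q_n)$ in place of $G(\xi)$. All these functions are analytic for $\operatorname{Re}w>-1$.

\begin{lemma}\label{curves}
Let $\xi,\xi'\in[0,1]$ with $R_0(\xi),R_0(\xi')<\infty$, and let $0\le w\le1$.

(a) For $j\ge0$ we have $\Psi_\xi^{(j)}(w)-\Psi^{(j)}_{p_n/q_n}(w)\ll_jR_n(\xi)$. In particular $\Psi^{(j)}_\xi(w)\ll_jR_0(\xi)$.

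(b) For $a\in\mathbb N$ we have
$$\Psi_{1/(a+\xi)}(w)=\Psi_{1/a}(w)-\frac1{a+w}\Psi_\xi\left(\frac1{a+w}\right).$$

(c) If $\xi\ne\xi'$, then $\Psi_{\xi'}-\Psi_\xi$ does not vanish identically.
\end{lemma}
\begin{proof}
(a) We may assume $\xi\ne p_n/q_n$, so that $R_n(\xi)\gg1/q_n$. By \eqref{step} the two numerators in \eqref{Psi} differ by $O(R_n(\xi))$. Furthermore $|\xi-p_n/q_n|\le q_n^{-2}$ and $G(p_n/q_n)\ll\log(2q_n)$. By the Cauchy--Schwarz inequality, the integral of $|G|$ between $p_n/q_n$ and $\xi$ is $O(1/q_n)$. These estimates give (a).

(b) Let first $\xi$ and $w=q'/q$ be rational, and choose $p,p'$ with $p'q-pq'=1$. Proposition \ref{trans} gives the three differences of the values of $G$ at
$$\frac pq,\qquad\frac{ap+p'}{aq+q'},\qquad\frac{ap+p'+p\xi}{aq+q'+q\xi}.$$
Comparing them, we obtain (b). The general case follows from (a) by passing to the limit.

(c) Suppose that $\xi<\xi'$ and $\Psi_{\xi'}=\Psi_\xi$. Let $y,y'$ be the respective numerators in \eqref{Psi}. The Taylor coefficients at $w=0$ show that
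$$y'P(\xi')-yP(\xi)-\int_\xi^{\xi'}G(u)P'(u)\,du=0$$
for every polynomial $P$, and hence for every $P\in C^1[\xi,\xi']$. Then $G$ is almost everywhere constant on $(\xi,\xi')$, contrary to Lemma \ref{prim}.
\end{proof}

\begin{definition}
Let $\mathfrak m$ be a shift-invariant probability measure on the space of sequences $(a_i)\in\mathbb N^{\mathbb Z}$, with $\int\log a_1\,d\mathfrak m<\infty$. We set
$$w_t=[0;a_t,a_{t-1},\dots],\qquad\xi_t=[0;a_{t+1},a_{t+2},\dots],\qquad z_t=\Psi_{\xi_t}(w_t),$$
$$\lambda(\mathfrak m)=\int\log(1/\xi_0)\,d\mathfrak m,\qquad\beta(\mathfrak m)=H(a_1\mid w_0,z_0),$$
where $H$ denotes the Shannon entropy with respect to $\mathfrak m$.
\end{definition}
The hypothesis implies that $R_0(\xi_t)$ is integrable, so $z_t$ is defined almost surely. It also implies $H(a_1)<\infty$ and $0<\lambda(\mathfrak m)<\infty$.

\begin{proposition}\label{entropy}
We have $\beta(\mathfrak m)\le\lambda(\mathfrak m)$.
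\end{proposition}
\begin{proof}
The number $w_0$ determines all $a_i$ with $i\le0$. Hence every invariant set is measurable with respect to $w_0$, up to a null set. It follows that $\beta=\beta(\mathfrak m)$, like $\lambda=\lambda(\mathfrak m)$, is the average of its values on the ergodic components. We may thus assume that $\mathfrak m$ is ergodic and that $\beta>0$. Let $h$ be the entropy of the shift. For a word $Y$, we denote by $\mathfrak m(Y)$ the measure of its cylinder.

\medskip
\textit{\textbf{Step 1.} We collect the ergodic theorems which we need.}

By Lemma \ref{curves}(b), the pair $(w_{t+1},z_{t+1})$ and the triple $(w_t,z_t,a_{t+1})$ determine each other. Therefore
$$\mathfrak m(a_1\dots a_n\mid w_0,z_0)=\prod_{t=0}^{n-1}\mathfrak m(a_{t+1}\mid w_t,z_t).$$
We also have $\xi_0\cdots\xi_{n-1}\asymp1/q_n$. We apply Birkhoff's theorem and the Shannon--McMillan--Breiman theorem, which holds for countable alphabets when $H(a_1)<\infty$ (see \cite{Ch}). Almost surely,
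\begin{equation}\label{erg}
\begin{gathered}
\mathfrak m(a_1\dots a_n)=e^{-nh+o(n)},\qquad\mathfrak m(a_1\dots a_n\mid w_0,z_0)=e^{-n\beta+o(n)},\\
q_n=e^{n\lambda+o(n)},\qquad R_n(\xi_0)=e^{-n\lambda+o(n)}.
\end{gathered}
\end{equation}
The numbers with given first $n$ partial quotients form an interval of length $\asymp q_n^{-2}$, and different words give intervals with disjoint interiors. Thus \eqref{erg} implies $h\le2\lambda$. It remains to prove that $2\beta\le h$.

\medskip
\textit{\textbf{Step 2.} We consider two independent continuations of the same past.}

Choose $(w,z)$ according to the law of $(w_0,z_0)$. Then choose $\xi$ and $\xi'$ independently, according to the conditional law of $\xi_0$ given $(w,z)$. Let $\mathbb P$ be the resulting probability. Since $\beta>0$, the conditional law has no atoms by \eqref{erg}. Hence $\xi\ne\xi'$ almost surely.

The function $\Lambda=\Psi_{\xi'}-\Psi_\xi$ vanishes at $w$, because both terms equal $z$ there. By Lemma \ref{curves}(c) this zero has finite order. Consequently there are an integer $j\ge1$, a rational $c>0$ and an interval $U\subset[0,1]$ with rational endpoints, such that the event
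$$\mathcal E:\qquad w\in U,\qquad\Lambda^{(j-1)}(w)=0,\qquad|\Lambda^{(j)}|\ge2c\ \text{ on }U$$
has positive probability.

Let $X=(a_{1-n},\dots,a_0)$. Let $Y$ and $Y'$ consist of the first $2n$ partial quotients of $\xi$ and $\xi'$. Define $\Lambda_n$ like $\Lambda$, with $\xi,\xi'$ replaced by their convergents of order $2n$. It depends only on $(Y,Y')$. Fix $0<\eta<\lambda$, and let $\mathcal E_n$ be the part of $\mathcal E$ on which the following hold:
\begin{enumerate}
\item[(I)] $\mathfrak m(XY)\le e^{-3nh+\eta n}$ and $\mathfrak m(Y'\mid w,z)\le e^{-2n\beta+\eta n}$.
\item[(II)] $\mathfrak m(Y)$ and $\mathfrak m(Y')$ are at least $e^{-2nh-\eta n}$.
\item[(III)] The values of $w$ compatible with $X$ form an interval of length at least $e^{-2n\lambda-\eta n}$.
\item[(IV)] $|\Lambda^{(i)}-\Lambda_n^{(i)}|\le e^{-2n\lambda+\eta n}$ on $[0,1]$ for $i=j-1,j$.
\end{enumerate}
By \eqref{erg}, shift invariance and Lemma \ref{curves}(a), each condition holds with probability tending to $1$. For (III) we also use that reversing a word does not change $q_n$. Thus $\mathbb P(\mathcal E_n)\to\mathbb P(\mathcal E)>0$.

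\medskip
\textit{\textbf{Step 3.} We count the triples $(X,Y,Y')$ which occur on $\mathcal E_n$.}

By (II), at most $e^{4nh+2\eta n}$ pairs $(Y,Y')$ occur. Fix one of them. For large $n$, (IV) gives
$$|\Lambda_n^{(j)}|\ge c\ \text{ on }U,\qquad|\Lambda_n^{(j-1)}(w)|\le e^{-2n\lambda+\eta n}.$$
So $w$ lies in an interval of length $O(e^{-2n\lambda+\eta n})$ which depends only on $(Y,Y')$. By (III) there are $O(e^{2\eta n})$ possibilities for $X$.

By (I) and conditional independence, each triple contributes at most $e^{-3nh-2n\beta+2\eta n}$ to $\mathbb P(\mathcal E_n)$. Hence
$$\mathbb P(\mathcal E_n)\ll e^{n(h-2\beta+6\eta)}.$$
Letting $n\to\infty$ and then $\eta\to0$, we obtain $2\beta\le h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Suppose that the theorem is false. Then there are $\epsilon>0$, fixed throughout this proof, a sequence $Q\to\infty$ and numbers $z=z(Q)$, for which at least $Q^{1+3\epsilon}$ fractions in $(0,1)$ satisfy the two conditions. Their continued fractions have length $O(\log Q)$. So there is a set $\mathcal S$ of at least $Q^{1+2\epsilon}$ of them with expansions $[0;a_1,\dots,a_L]$ of a common length $L$. Since $a_1\cdots a_L\le Q$, we have
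$$|\mathcal S|\le\sum_{a_1,\dots,a_L}\left(\frac Q{a_1\cdots a_L}\right)^{1+\epsilon}=Q^{1+\epsilon}\zeta(1+\epsilon)^L.$$
Therefore $L\gg_\epsilon\log Q$.

\medskip
\textit{\textbf{Step 1.} We construct an invariant measure.}

Choose $x\in\mathcal S$ and $t\in\{0,\dots,L-1\}$ uniformly and independently. Put $a_i=1$ for $i\notin[1,L]$. For every $i\in\mathbb Z$,
\begin{equation}\label{tight}
\mathbb E\log a_{t+i}\le\frac{\log Q}L\ll_\epsilon1.
\end{equation}
Thus the laws of $(a_{t+i})_{i\in\mathbb Z}$ are tight. Along a subsequence they converge weakly to a probability measure $\mathfrak m$. It is shift-invariant since $L\to\infty$, and $\int\log a_1\,d\mathfrak m<\infty$ by \eqref{tight}.

Let $p_t/q_t$ be the convergents of $x$, and set
$$\tilde\xi=[0;a_{t+1},\dots,a_L],\qquad\tilde w=\frac{q_{t-1}}{q_t}=[0;a_t,\dots,a_1],\qquad\tilde z=(-1)^tq_t\left(z-g\left(\frac{p_t}{q_t}\right)\right).$$
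The numbers $\tilde w$ and $\tilde z$ depend only on the word $a_1\dots a_t$. We claim that
\begin{equation}\label{law}
(a_{t+1},\tilde\xi,\tilde w,\tilde z)\ \text{ converges in law to }\ (a_1,\xi_0,w_0,z_0).
\end{equation}
By Proposition \ref{trans} and $|g(x)-z|\le1/Q$,
$$\tilde z=\Psi_{\tilde\xi}(\tilde w)+O\left(\frac{q_t}Q+\frac1{q_t}\right).$$
The error is $O(2^{-(L-t)/2}+2^{-t/2})$, so it tends to $0$ in probability. For fixed $n$ we have $n\le t\le L-n$ with probability tending to $1$. In that case we cut off $\tilde\xi$ and $\tilde w$ after $n$ partial quotients. This changes them by $O(2^{-n})$. By Lemma \ref{curves}(a) it changes $\Psi_{\tilde\xi}(\tilde w)$ by $O(R_n(\tilde\xi)+2^{-n}R_0(\tilde\xi))$, and by \eqref{tight} this has expectation $O_\epsilon(2^{-n/2})$. The same estimates hold for $\mathfrak m$. The truncated quantities depend on $2n$ coordinates only, so they converge in law. Letting $n\to\infty$ proves \eqref{law}.

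\medskip
\textit{\textbf{Step 2.} We derive a contradiction.}

There are continuous functions $K(a\mid w,z)$, $a\in\mathbb N$, on $[0,1]\times\mathbb R$ and a constant $c>0$, such that $\sum_aK(a\mid w,z)\le1$, $K(a\mid w,z)\ge ca^{-1-\epsilon}$ and
\begin{equation}\label{kernel}
-\int\log K(a_1\mid w_0,z_0)\,d\mathfrak m<(1+\epsilon)\lambda(\mathfrak m).
\end{equation}
Indeed, by Proposition \ref{entropy}, the functions
$$(1-\eta)\,\mathfrak m(a\mid w,z)+\eta\,a^{-1-\epsilon}/\zeta(1+\epsilon)$$
have all these properties except continuity, if $\eta$ is small. We approximate the functions $\mathfrak m(a\mid\cdot)$ almost everywhere by nonnegative continuous functions with sum at most $1$. The integrand in \eqref{kernel} remains $O(\log 2a_1)$, so dominated convergence applies.

Since $\tilde w$ and $\tilde z$ depend only on $a_1\dots a_t$, successive summation over $a_L,\dots,a_1$ gives
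$$\sum_{x\in\mathcal S}\prod_{t=0}^{L-1}K(a_{t+1}\mid\tilde w,\tilde z)\le1.$$
By Jensen's inequality, $\log|\mathcal S|\le-L\,\mathbb E\log K(a_{t+1}\mid\tilde w,\tilde z)$. The product of $1/\tilde\xi$ over all $t$ is the denominator of $x$, so $L\,\mathbb E\log(1/\tilde\xi)\le\log Q$. Hence the random variable
$$\Phi=-\log K(a_{t+1}\mid\tilde w,\tilde z)-(1+\epsilon)\log(1/\tilde\xi)$$
satisfies $\mathbb E\Phi\ge0$. On the other hand $\Phi\le\log(1/c)$, because $a_{t+1}\le1/\tilde\xi$. By \eqref{law}, Fatou's lemma and \eqref{kernel}, we get $\limsup\mathbb E\Phi<0$. This contradiction proves the theorem.
\end{proof}

We will use the theorem in the following form. For every fixed $C$,
\begin{equation}\label{recip}
\sum_{\substack{p/q\in[0,1],\ q\le2b\\|g(p/q)-z|\le C(\log b)/q}}\frac1q\ll_\epsilon b^\epsilon.
\end{equation}
To see this, split $q$ into dyadic ranges $Q/2<q\le Q$, and cover the admissible values of $g$ by $O(\log b)$ intervals of length $1/Q$.

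\section{Distribution of $c_0(r/b)$ for fixed large $b$}
In this section $\mathcal L$ denotes a quantity of size $(\tau(b)\log b)^{O(1)}$, not always the same. Let $\nu_b$ be the measure on $[0,1)$ with mass $1/\phi(b)$ at each point $\bar r/b$, $r\in\mathcal R_b$. By Lemma \ref{finite}, $F_b(z)=\nu_b\{g\le z\}$. For the full range $A_0=0$, $A_1=1$ we write $\nu_b^*$ and $F_b^*$.

\begin{lemma}\label{weil}
For every partition of $[0,1)$ into at most $4b$ intervals $I$ we have
$$\sum_I\big(\nu_b(I)-\theta_b|I|\big)^2\ll\mathcal L/b.$$
For every interval $I\subset[0,1)$ we have $\nu_b^*(I)=|I|+O(\mathcal L/b)$.
\end{lemma}
\begin{proof}
The second claim follows by M\"obius inversion. For the first, let $u$ be the indicator function of the residues $\bar r\pmod b$, $r\in\mathcal R_b$. Weil's bound \cite[Corollary 11.12]{IK} states that the Kloosterman sum satisfies $|S(h,n;b)|\le\tau(b)(h,n,b)^{1/2}b^{1/2}$. By completion,
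$$\hat u(n):=\sum_{r\in\mathcal R_b}e(-n\bar r/b)\ll(n,b)^{1/2}b^{1/2}\mathcal L.$$
Consider the real trigonometric polynomial
$$U(x)=\sum_{0<|n|\le b/2}\frac{\hat u(n)\,e(nx)}{b\,(e(n/b)-1)},$$
in which the terms $n=\pm b/2$, if present, are halved. We have
$$U\left(\frac{a+1}b\right)-U\left(\frac ab\right)=u(a)-\frac{|\mathcal R_b|}b.$$
Hence $\phi(b)(\nu_b(I)-\theta_b|I|)=U(y_I)-U(x_I)+O(1)$, with intervals $[x_I,y_I]\subset[0,1]$ whose interiors are disjoint.

Let $U_N$ be the part of $U$ with $N\le|n|<2N$. Since $\sum_{n<2N}(n,b)\le2N\tau(b)$, we have $\|U_N\|_2^2\ll b\mathcal L/N$ and $\|U_N'\|_2^2\ll b\mathcal LN$ on $[0,1]$. We now argue as in P. X. Gallagher's proof of the large sieve \cite{Ga}. The inequality $(v-v')^2\le2\,\big|\,v|v|-v'|v'|\,\big|$ gives
$$\sum_I\big(U_N(y_I)-U_N(x_I)\big)^2\le4\int_0^1|U_NU_N'|\ll b\mathcal L.$$
There are $O(\log b)$ dyadic values of $N$, and the lemma follows.
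\end{proof}

\begin{definition}
Let $\mathcal X=\{a/2b\::\:0\le a<2b\}$, and define $J$ by $2b\le2^J<4b$. Let $\mathcal D_j$ be the partition of $[0,1)$ into intervals $[i2^{-j},(i+1)2^{-j})$. We denote by $\mathcal D_j(z)$ the set of $I\in\mathcal D_j$ which contain points $x,x'\in\mathcal X$ with $g(x)\le z<g(x')$.
\end{definition}

\begin{lemma}\label{weights}
For $0\le j<J$ there are weights $\rho(I)\gg2^{-j/2}$, $I\in\mathcal D_j$, with the following properties.

(a) $\operatorname{meas}\{z\::\:I\in\mathcal D_j(z)\}\ll\rho(I)\log b$.

(b) $\sum_{I\in\mathcal D_j}\rho(I)^2\ll\log b$.

(c) $\sum_{I\in\mathcal D_j(z)}\rho(I)\ll_\epsilon b^\epsilon$ for every $z$.
\end{lemma}
\begin{proof}
Put $Q=2^{j/2}$. To each $I$ we assign the last convergent $p/q$ of its left endpoint with $q\le Q$. Then $d:=\dist(I,p/q)\le1/(qQ)$, and all $x\in I$ satisfy $|x-p/q|\le2/(qQ)$. We set
$$\rho(I)=\frac1{q(1+Q^2d)}\ge\frac1{2Q}.$$
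By Lemma \ref{local},
\begin{equation}\label{near}
g(x)-g(p/q)\ll(\log b)/q\qquad(x\in I\cap\mathcal X).
\end{equation}
The measure in (a) is the oscillation of $g$ on $I\cap\mathcal X$. If $d\le Q^{-2}$, then (a) follows from \eqref{near}. Otherwise $\log|x-p/q|$ varies by at most $1/(Q^2d)$ on $I$. By Lemma \ref{local} the oscillation is then
$$\ll\frac1{qQ^2d}+\frac{\log b}Q\ll\rho(I)\log b.$$
For given $p/q$ and an integer $k$, there are $O(1)$ intervals with $k\le Q^2d<k+1$. So the intervals assigned to $p/q$ satisfy $\sum\rho(I)^2\ll q^{-2}$ and $\sum\rho(I)\ll(\log b)/q$. The first bound gives (b). The second gives (c), by \eqref{near} and \eqref{recip}.
\end{proof}

\begin{proposition}\label{compare}
Let $E_b=F_b-\theta_bF^*_{2b}$ and $E_b^*=F_b^*-F_{2b}^*$. Then
$$\|E_b\|_1\ll b^{-1/2}\mathcal L,\qquad\|E_b\|_2\ll_\epsilon b^{-1/2+\epsilon},\qquad\sup_z|E_b^*(z)|\ll_\epsilon b^{-1/2+\epsilon}.$$
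\end{proposition}
\begin{proof}
The signed measure $\nu=\nu_b-\theta_b\nu^*_{2b}$ is supported on $\mathcal X$, has total mass $0$, and satisfies $E_b(z)=\nu\{g\le z\}$. For an interval $I$ with halves $I^-,I^+$, let $v(I)=|\nu(I^-)|+|\nu(I^+)|$. We claim that
\begin{equation}\label{whit}
|E_b(z)|\le\sum_{0\le j<J}T_j(z),\qquad\text{where}\quad T_j(z)=\sum_{I\in\mathcal D_j(z)}v(I).
\end{equation}
If $[0,1)\notin\mathcal D_0(z)$, then $E_b(z)=0$. Otherwise we start from $[0,1)$ and bisect each interval as long as it belongs to $\mathcal D_j(z)$. This process ends, since $\mathcal D_J(z)$ is empty. On each final interval, either all points of $\mathcal X$ satisfy $g\le z$ or none does. This proves \eqref{whit}.

By Lemma \ref{weil}, applied to $b$ and $2b$, we have $\sum_{I\in\mathcal D_j}v(I)^2\ll\mathcal L/b$. Lemma \ref{weights}(a), (b) and the Cauchy--Schwarz inequality give
$$\|T_j\|_1\ll\log b\sum_{I\in\mathcal D_j}\rho(I)v(I)\ll b^{-1/2}\mathcal L.$$
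By the Cauchy--Schwarz inequality and Lemma \ref{weights}(c),
$$T_j(z)^2\ll b^\epsilon\sum_{I\in\mathcal D_j(z)}\frac{v(I)^2}{\rho(I)}.$$
We integrate over $z$ and use Lemma \ref{weights}(a). This gives
$$\|T_j\|_2^2\ll b^\epsilon\sum_{I\in\mathcal D_j}v(I)^2\ll b^{-1+\epsilon}.$$
For the full range we have $v(I)\ll\mathcal L/b$ by Lemma \ref{weil}. Moreover $|\mathcal D_j(z)|\ll2^{j/2}b^\epsilon$ by Lemma \ref{weights}(c). Hence $T_j(z)\ll b^{-1/2+\epsilon}$ in that case. Since $J\ll\log b$, the proposition follows from \eqref{whit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i) and ii)]
By \cite[Corollary 1]{Be}, the distribution functions $F_N^*$ converge weakly to $F$ as $N\to\infty$. By Proposition \ref{compare} the sequence $(F^*_{2^ib})_i$ converges uniformly. Its limit is right-continuous, so it equals $F$ everywhere. Thus
$$\Delta_b=E_b+\theta_b\sum_{i\ge1}E^*_{2^ib}.$$
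We sum the bounds of Proposition \ref{compare}, using $\tau(2^ib)\le(i+1)\tau(b)$. This gives ii)(c), as well as ii)(a) for $s=1,2$. The remaining values of $s$ follow from H\"older's inequality.

To prove i), we may assume $h\le1/2$. Put $Q=1/h$ and $b=\lceil Q^2\rceil$. Let $x=a/b\in(0,1)$ be reduced with $z<g(x)\le z+h$, and let $p/q$ be its last convergent with $q\le Q$. Then $0<|x-p/q|\le1/(qQ)$. By Lemma \ref{local} we have $g(p/q)-z\ll(\log b)/q$. By \eqref{recip} there are $O(Qb^\epsilon)$ such fractions $p/q$.

Fix $p/q$ and the sign of $x-p/q$. Lemma \ref{local} confines $\log|x-p/q|$ to an interval of length $O(qQ^{-1}\log b)$. Hence $x$ lies in an interval of length $O(Q^{-2}\log b)$, and there are $O(\log b)$ possible values of $a$. Therefore
$$F_b^*(z+h)-F_b^*(z)\ll Qb^{-1+\epsilon}.$$
Together with ii)(c), this proves i).

Finally let $|\Delta_b(z_0)|=\eta>0$. Since $F_b$ is monotone, i) shows that $|\Delta_b|\ge\eta/2$ on an interval of length $\gg\eta^{1+\epsilon}$ on one side of $z_0$. Hence $\eta^{3+\epsilon}\ll\|\Delta_b\|_2^2\ll b^{-1+\epsilon}$, which proves ii)(b).
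\end{proof}

\section{A lower bound for the rate of convergence}
\begin{lemma}\label{salie}
Let $b$ be the square of a product of $k$ distinct odd primes. For $p\mid b$, let $u_p$ be the inverse of $b/p^2$ modulo $p^2$. Let $hn\ne0$.

(a) We have $|S(h,n;b)|\le2^kb^{1/2}(h,n)^{1/2}$. The sum vanishes if $hn$ is a quadratic non-residue modulo some $p\mid b$.

(b) If $hn=j^2$ and $(j,b)=1$, then
$$S(h,n;b)=2^kb^{1/2}\prod_{p\mid b}\cos\left(\frac{4\pi ju_p}{p^2}\right).$$

(c) We have $\sum_{p\mid b}u_p/p^2\equiv1/b\pmod1$.
\end{lemma}
\begin{proof}
The Chinese remainder theorem gives (c) and $S(h,n;b)=\prod_pS(hu_p,nu_p;p^2)$. For $p\nmid hn$ we have Sali\'e's formula (see \cite[Section 12.3]{IK})
$$S(h,n;p^2)=p\sum_{y^2\equiv hn\ (\mathrm{mod}\ p^2)}e(2y/p^2).$$
If $p$ divides exactly one of $h$ and $n$, this Kloosterman sum is $0$. If $p$ divides both, it equals $pS(h/p,n/p;p)$, and we apply Weil's bound. This proves (a) and (b).
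\end{proof}

\begin{theorem}\label{omega}
Let $A_0,A_1$ be fixed with $A_0+A_1\ne1$. There is an absolute constant $c>0$ such that, for infinitely many $b$, the sum $M_b=\sum_{r\in\mathcal R_b}g(\bar r/b)$ satisfies
$$|M_b|\ge b^{1/2}\exp\left(\frac{c\log b}{\log\log b}\right).$$
\end{theorem}
\begin{proof}
\textit{\textbf{Step 1.} We express $M_b$ by Kloosterman sums.}

Let $b$ be odd. We expand the indicator function of $[A_0b,A_1b]\cap(0,b)$ into additive characters modulo $b$. We also use \eqref{gc} and the identity
$$B\left(\frac ab\right)=\frac1{ib}\sum_{0<|n|<b/2}\cot\left(\frac{\pi n}b\right)e\left(\frac{na}b\right)$$
(see \cite[Proposition 2.1]{MR}). We obtain
\begin{equation}\label{expand}
M_b=\sum_{0<|h|,|n|<b/2}\ \sum_{0<l<b/2}\gamma_b(h,l,n)\,S(h,ln;b).
\end{equation}
The terms with $h=0$ have cancelled, since $S(0,ln;b)$ is even in $n$. The coefficients satisfy $\gamma_b(h,l,n)\ll1/|hln|$ and
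$$\lim_{b\to\infty}\gamma_b(h,l,n)=\gamma(h,l,n):=\frac1{\pi iln}\int_{A_0}^{A_1}e(-hu)\,du.$$
Let $W(N)=\sum_{|hln|=N}(h,ln)^{1/2}$. If $d^2$ is the largest square dividing $N$, then $W(N)\le4\tau_3(N)d^{1/2}$, where $\tau_3$ is the ternary divisor function. Consequently
\begin{equation}\label{W}
\sum_{j\ge1}\frac{W(j^2)}{j^2}<\infty,\qquad\sum_{N\le X}W(N)^2\ll X(\log X)^{O(1)}.
\end{equation}
We set
$$\Theta(\vartheta)=\sum_{j\ge1}C_j\cos^2(4\pi j\vartheta),\qquad C_j=\sum_{hln=j^2}\gamma(h,l,n).$$
The series converges absolutely. Since $A_0+A_1\ne1$, we have
$$C_1=\pi^{-2}(\cos2\pi A_1-\cos2\pi A_0)\ne0.$$
So $\Theta$ has a nonzero Fourier coefficient, and we can fix $\vartheta$ with $\Theta(\vartheta)\ne0$.

\medskip
\textit{\textbf{Step 2.} We choose the denominators.}

Let $y\ge3$, and let $Y$ be large in terms of $y$. Let $m$ be the product of the primes in $(y,Y]$, let $p_1$ be the smallest of them, and put $t=\lfloor\vartheta p_1\rfloor$. We take $b=(mP)^2$, where $P$ is a prime such that $P\equiv1\pmod p$ for all primes $p\le y$, and
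$$u_{p_1}\equiv1+tp_1\pmod{p_1^2},\qquad u_p\equiv1\pmod{p^2}\quad(p_1<p\le Y).$$
The number $1+tp_1$ is a square modulo $p_1^2$. So these conditions hold for all $P$ in a suitable reduced residue class modulo $m^2\prod_{p\le y}p$. In particular $P>Y$. By Linnik's theorem \cite[Chapter 18]{IK}, we can take $P$ below a fixed power of the modulus. Then $\log b\asymp Y$, and the number $k$ of prime divisors of $b$ satisfies
\begin{equation}\label{k}
k\gg\log b/\log\log b
\end{equation}
with an absolute constant.

By Lemma \ref{salie}(c), we have $u_{p_1}/p_1^2\equiv\vartheta+O(1/y)$ and $u_P/P^2\equiv-\vartheta+O(1/y)$ modulo $1$. By Lemma \ref{salie}(b) it follows that
\begin{equation}\label{sq}
\frac{S(h,ln;b)}{2^kb^{1/2}}=\cos^2(4\pi j\vartheta)+O\left(\frac jy\right)\qquad(hln=j^2,\ 1\le j\le y).
\end{equation}

\medskip
\textit{\textbf{Step 3.} For fixed $y$ and $Y\to\infty$, the terms of \eqref{expand} in which $hln$ is not a square contribute $o(2^kb^{1/2})$.}

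Consider the terms with $X\le|hln|<2X$, where $X\le b^3$ is a power of $2$. Let $d\le X$ be the largest product of an initial segment of the primes in $(y,Y]$, and let $k'$ be the number of its prime factors. Since $\log X\ll Y$, we have $k'\gg\log X/\log\log X$ as soon as $X$ is large in terms of $y$.

By Lemma \ref{salie}(a), a term vanishes unless $hln$ is congruent to a square modulo every $p\mid d$. This leaves $O(X(2/3)^{k'})$ values of $|hln|$. By Lemma \ref{salie}(a), \eqref{W} and the Cauchy--Schwarz inequality, the sum of the absolute values of these terms is
$$\ll2^kb^{1/2}(\log 2X)^{O(1)}(2/3)^{k'/2}\ll_y2^kb^{1/2}(\log2X)^{-2}.$$
The series $\sum(\log 2X)^{-2}$ over the powers of $2$ converges. It therefore suffices to consider each fixed non-square value of $hln$. Such a value is a non-residue modulo infinitely many primes, so its terms vanish for large $Y$. This proves the assertion of Step 3.

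\medskip
We apply \eqref{sq} to the remaining terms. By Lemma \ref{salie}(a) and \eqref{W}, dominated convergence gives
$$\lim_{y\to\infty}\ \limsup_{Y\to\infty}\left|\frac{M_b}{2^kb^{1/2}}-\Theta(\vartheta)\right|=0.$$
Hence, for a suitable fixed $y$ and all large $Y$, we have $|M_b|\ge\frac12|\Theta(\vartheta)|\,2^kb^{1/2}$. The theorem follows from \eqref{k}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} iii)]
Let $T=\log b$. By Lemma \ref{finite} all values $g(\bar r/b)$ lie in $[-T,T]$, and so
$$\int_{-T}^TF_b(z)\,dz=\theta_bT-\frac{M_b}{\phi(b)}.$$
Since $g(1-x)=-g(x)$, we have $\int_{-T}^TF(z)\,dz=T$. By H\"older's inequality,
$$\frac{|M_b|}{\phi(b)}=\left|\int_{-T}^T\Delta_b(z)\,dz\right|\le2\log b\cdot\|\Delta_b\|_s\qquad(1\le s\le\infty).$$
The claim now follows from Theorem \ref{omega}, with a smaller value of $c$.
\end{proof}

\end{document}
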